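# Decremental Steiner Trees with Ratio ln 4 + ε via Persistent Hopsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a weighted undirected graph with $n$ vertices, $m$ edges and a set of terminals, a Steiner tree is a tree that connects all the terminals. We show how to maintain a $(\ln 4+\epsilon)$-approximate Steiner tree under edge deletions in $m^{1+o(1)}$ total time, for any constant $\epsilon>0$ and polynomially bounded weights. This matches the best published ratio for static polynomial-time algorithms [Byrka, Grandoni, Rothvoß and Sanità, JACM'13]. To our knowledge, no ratio below $2$ was known with sublinear update time under edge updates in general graphs. Under the OMv conjecture, our guarantee is impossible if insertions are allowed as well.

Our main tool is a decremental hopset, maintained scale by scale following [Łącki and Nazari, 2020], with an extra property that we call *persistence*: all the shortcuts that a surviving path will ever need come from one small set of edges. Persistence lets us choose the steps of a local search so that they outlast many deletions. The algorithm is randomized and succeeds with high probability against an oblivious adversary.

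## 1 Introduction

Given a weighted undirected graph $G=(V,E,w)$ and terminals $R\subseteq V$, the Steiner tree problem asks for a lightest tree containing $R$. We denote its weight by $\mathrm{OPT}$. A minimum spanning tree (MST) of $R$ in the shortest-path metric has weight at most $2\,\mathrm{OPT}$ [KMB81] and can be found in $O(m+n\log n)$ time [Meh88]. Zelikovsky [Zel93] first went below $2$. The best published ratio is $\ln4+\epsilon\approx1.39$, obtained by LP rounding [BGRS13] and later by local search [TrZ22].

Much less is known in dynamic settings. Łącki et al. [LOP+15] maintain a $(6+\epsilon)$-approximation in $\tilde O(\sqrt n)$ time per *terminal* update in a fixed graph. They single out the factor $2$ of the MST as an obstacle to better dynamic algorithms. For *edge* updates, Bergamaschi et al. [BHP+21] obtain ratio $2+\epsilon$ in unweighted graphs with update time $O(n^{1.529}+|R|^2n^{1+o(1)})$. Recently, Giliberti, Hajiaghayi, Mahdavi and Yang [GHMY26] obtained a fully dynamic $O_\zeta(1)$-approximation with update time $\tilde O(n^{1/2+\zeta})$. The algorithms with ratio below $2$ surveyed in [GHMY26] are incremental, with update time at least linear in $n$.

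In this paper we pass the factor $2$ under edge deletions, with subpolynomial amortized update time.

**Theorem 1.** *Fix constants $\epsilon,\rho\in(0,1)$. Let $G$ be an undirected graph with polynomially bounded positive integer weights, subject to edge deletions, and let $R$ be a fixed set of terminals. As long as $R$ is connected, we can explicitly maintain a weighted tree $\mathcal T$ with $R\subseteq V(\mathcal T)\subseteq V$ such that*

1. *the weight of each edge of $\mathcal T$ is at least the current distance between its endpoints, and*
2. *the weight of $\mathcal T$ is at most $(\ln4+\epsilon)\,\mathrm{OPT}$.*

*The total time, including preprocessing, is $O(mn^\rho)$, and for fixed $\epsilon$ it can be made $m^{1+o(1)}$. These guarantees hold with high probability against an oblivious adversary.*

As in [LOP+15], the edges of the maintained tree stand for paths. Corollary 2 converts it into a subgraph of $G$.

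**Discussion of limitations and alternative techniques.** Decremental shortest paths and a dynamic MST lead to ratio $2+\epsilon$ (Section 4.1). A fast static algorithm does not by itself give more: a deletion can break the current tree without changing $\mathrm{OPT}$, so one might have to rerun it after most deletions.

Theorem 1 is unlikely to extend to fully dynamic graphs. With two terminals the problem is $s$–$t$ distance. Under the OMv conjecture, a ratio below $5/3$ for this problem cannot be maintained with polynomial preprocessing, update time $m^{1/2-\Omega(1)}$ and query time $m^{1-\Omega(1)}$ [HKNS15]. Note that $\ln 4<5/3$.

We leave the incremental setting and adaptive adversaries open. The dependence of our running time on $\epsilon$ is very large, and we do not optimize it.

### 1.1 Applications of Our Decremental Steiner Trees

**Reporting a subgraph.** The paths behind $\mathcal T$ can be recovered on request.

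**Corollary 2.** *At any time, a Steiner tree of the current graph of weight at most $w(\mathcal T)$ can be listed in $\tilde O(\min\{m,\mathrm{OPT}\})$ time.*

In unweighted graphs this is near-linear in the size of the output.

**Other updates and bandwidth constraints.**

**Corollary 3.** *Theorem 1 also holds under deletions of non-terminal vertices and under weight increases within a polynomial range, with $O(1)$ extra time per increase. If each edge has a bandwidth, then in $m^{1+o(1)}$ total time we can $(\ln4+\epsilon)$-approximate, for all thresholds at once, the cost of a lightest Steiner tree whose edges all meet the threshold.*

### 1.2 Preliminaries and Notation

Weights are integers in $[1,W]$ with $W=n^{O(1)}$, and parallel edges are allowed. We assume that $|R|\ge2$ and that $G$ is initially connected. A subscript $t$ refers to the moment after $t$ deletions, as in $G_t$, $d_t$ and $\mathrm{OPT}_t$, and we drop it when the time is clear. For a vertex or set $S$, let $B(S,r)=\{v:d(v,S)\le r\}$. Arithmetic operations have unit cost.

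We fix $\delta=\epsilon/100$, $k=2^{\lceil1/\delta\rceil}$ and an integer $q\ge2$ to be chosen at the end. The notation $\tilde O$ hides constants and powers of $\log n$ that may depend on $\delta$ and $q$.

Let $X$ be a connected weighted graph on $R$. We regard $d_t$ as such a graph. Let $\mathcal P_X(\theta)$ be the partition of $R$ into the components formed by edges of weight less than $\theta$. For a family $\mathcal F$ of subsets of $R$, the notation $/\mathcal F$ means that each set in $\mathcal F$ is contracted. Kruskal's algorithm shows that

$$\mathrm{mst}(X/\mathcal F)=\int_0^\infty\big(|\mathcal P_X(\theta)/\mathcal F|-1\big)\,d\theta. \tag{1}$$

A minimum spanning forest can be maintained deterministically under edge insertions and deletions in $O(\log^4n)$ amortized time [HLT01]. We also use the following theorem.

**Theorem 4 ([BD97]).** *There is a family of trees in the shortest-path metric, called components, of total weight at most $(1+\delta)\mathrm{OPT}$, such that each has at most $k$ leaves and $2k$ edges, all leaves are terminals, and the leaf sets form a connected hypergraph on $R$.*

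## 2 Overview of Our Algorithm

We first review a static local search. We then explain how to run it in a constant number of batches, and how a decremental hopset makes those batches last.

### 2.1 Static local search of [TrZ22]

The following setup is due to Traub and Zenklusen. It builds on the witness trees of [BGRS13] and the potential of [GORZ12].

**Definition 1 (States).** A *state* $\Sigma$ consists of a spanning tree $T$ on $R$, whose edges are called *links*, and a set of *pieces*. Each piece $f$ has a weight $w(f)\ge1$ and a nonempty set $\mathrm{wit}(f)$ of fewer than $k$ links. Each link belongs to at least one such set. With $\mathcal H(j)=1+\frac12+\dots+\frac1j$, put

$$\bar w(e)=\sum_{f:\,e\in\mathrm{wit}(f)}\frac{w(f)}{|\mathrm{wit}(f)|},\qquad \mathrm{cost}(\Sigma)=\sum_fw(f)=\bar w(T),\qquad\Phi(\Sigma)=\sum_f\mathcal H(|\mathrm{wit}(f)|)\,w(f).$$

We always give $T$ the weights $\bar w$.

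Let $\mathcal B$ be a family of trees with edge weights at least $1$, each having between $2$ and $k$ leaves labelled by distinct terminals. We *add* $\mathcal B$ to $\Sigma$ as follows.

1. For each $F\in\mathcal B$, choose a spanning tree on its leaves and make its edges new links. Each edge $f$ of $F$ becomes a piece, and $\mathrm{wit}(f)$ is the set of new links whose path in $F$ contains $f$. The spanning tree is chosen to minimize the contribution of these pieces to $\Phi$.
2. Compute an MST of the old and new links, giving the new links weight $0$. Delete all other links, and then delete the pieces whose sets have become empty.

**Lemma 5 ([BGRS13, TrZ22]).** *Adding $\mathcal B$ lowers $\Phi$ by at least $\bar w(T)-\mathrm{mst}(T/\mathcal B)-\ln4\sum_{F\in\mathcal B}w(F)$, where $T/\mathcal B$ contracts the leaf set of each tree.*

Appendix A gives a proof for reference.

### 2.2 Local search in a constant number of batches

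A component is useful if it merges classes of the partitions $\mathcal P_T(\theta)$. We treat each class as a resource, called a *token*, and compute a maximal fractional packing of useful components. If the packing is valuable, a random sample from it lowers $\Phi$ by a constant fraction of $\mathrm{OPT}$. If it is not, and only tokens limit it, then the state is already a $(\ln4+\epsilon)$-approximation. So the number of sampled batches is at most a constant $L$ that depends only on $\epsilon$.

To compute the packing we use a hopset $H$ with hopbound $\beta$. In $G\cup H$, a component becomes a tree with $O(k\beta)$ edges. After rounding the weights, such trees can be found by a search of bounded depth.

### 2.3 Batches that survive deletions

The batches may all depend on one edge, which the adversary then deletes. To avoid this we use the congestion balancing technique of Bernstein, Probst Gutenberg and Saranurak [BPS20]. Each edge receives a tiny capacity. Whenever the packing is too small, we double the capacities of the edges that block it. The small hopbound ensures that one such round adds little capacity in total. A deleted edge can only destroy a part of the packing proportional to its capacity.

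**Handling insertions.** To bound the number of doubling rounds, we compare with an optimal tree of a later graph. That tree exists in all earlier graphs, and its edges cannot be doubled too often. However, we work in $G\cup H$, and $H$ undergoes insertions. The same path could keep switching to new shortcuts with tiny capacities. Our main technical lemma rules this out.

**Lemma 6 (Persistent hopset).** *There are $\beta=O((100/\delta)^{q-1})$ and $z=\tilde O(n^{1/q})$ such that, in $\tilde O((m+nz)n^{1/q})$ total time, we can maintain a set $H$ of edges with the following properties with high probability.*

- *(a) Each edge of $H$ has a fixed weight and is present during one time interval. While it is present, its weight is at least the distance between its endpoints. One endpoint is its owner, and each vertex owns at most $z$ edges over the whole sequence of deletions.*
- *(b) Each $v\notin R$ with $d(v,R)<\infty$ owns a present edge to a terminal, of weight at most $(1+\delta)d(v,R)$.*
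- *(c) For each path $P$ of $G_0$ there is a fixed set $Z(P)$ of at most $2\beta z$ edges with this property: whenever $P\subseteq G_t$, its endpoints are joined by a walk of weight at most $(1+\delta)w(P)$ that consists of at most $\beta$ edges of $Z(P)\cap(G_t\cup H_t)$.*

**Putting it together.** Persistence implies that each state needs only $\tilde O(n^{1/q})$ batches before it is discarded. Replacing a batch forces us to redo the later ones, so the total overhead is $\tilde O(n^{O(L)/q})$. Since $L$ does not depend on $q$, we can make this exponent as small as we like.

**Technical differences with previous work.** Lemma 6 uses the central idea of Łącki and Nazari [LN20]. The hopset edges of one distance scale are maintained on a rounded copy of the graph that contains the edges of smaller scales, so that shallow Even–Shiloach trees [ES81] suffice. Earlier forms of this idea appear in [Coh00, Ber09, HKN14], and the rounding is from [KS97]. Properties (b) and (c) are not stated in [LN20], so we give a full construction and proof.

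We use the sampling hierarchy of [TZ05], and the monotone trees and priority-dependent additive errors of [HKN14]. In place of explicit clusters, we isolate vertices by random subsets and read off their names bit by bit, as in graph sketching [AGM12, ET22]. Our search for components is a form of color-coding [AYZ95]. The nested replacement of random batches resembles the algorithms for dynamic submodular maximization [LMN+20].

## 3 Decremental Hopset

In this section we prove Lemma 6. Let $\eta=\delta/(6q)$, and choose $\zeta=\Theta(1/\log n)$ such that $(1+\zeta)^{3\log_2(8nW)}\le1+\eta$. Define $\alpha(r)=(1+\zeta)^{3\log_2(2r)}$. Thus $\zeta\le\eta$, $\alpha(r)=(1+\zeta)^3\alpha(r/2)$, and $1\le\alpha(r)\le1+\eta$ for $\frac12\le r\le4nW$.

### 3.1 Hopset edges from approximate balls

Let $A_0=V$ and $A_q=\emptyset$. For $0\le i\le q-2$, obtain $A_{i+1}$ by keeping each vertex of $A_i$ independently with probability $n^{-1/q}$. The *ground sets* are $A_0,\dots,A_{q-1}$ and $R$.

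Let $N=cn^{1/q}\ln n$ for a large constant $c$. For each ground set and each integer $1\le j\le\log_2(4n)$, draw $\lceil cN\ln n\rceil$ independent subsets, keeping each element with probability $2^{-j}$. Let $\mathcal S$ be the family of all these subsets.

**Lemma 7.** *With high probability, the following hold at all times, for all $v\in V$ and all radii $a\le b$.*

1. *If $B(v,b)\cap A_{i+1}=\emptyset$, then $|B(v,b)\cap A_i|\le N$.*
2. *Let $A$ be a ground set, and let $Y$ be either a singleton in $A\cap B(v,b)$ or a nonempty set $A\cap B(v,a)$. If $|A\cap B(v,b)|\le N|Y|$, then for some $S\in\mathcal S$ the set $S\cap B(v,b)$ consists of one vertex, and this vertex lies in $Y$.*

*Proof.* The deletions are fixed in advance, so there are polynomially many balls and we may take a union bound. A set of more than $N$ vertices of $A_i$ misses $A_{i+1}$ with probability at most $n^{-c}$ if $i\le q-2$. Also $|A_{q-1}|\le N$ with high probability, by a Chernoff bound. This proves the first claim.

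For the second, let $M=|A\cap B(v,b)|$ and consider a sampling rate $p\in[\frac1{4M},\frac1{2M}]$. One subset succeeds with probability $|Y|p(1-p)^{M-1}\ge\frac1{8N}$, and there are $\lceil cN\ln n\rceil$ independent trials. ∎

We assume these events from now on. An *approximate ball* $\tilde B(S,r)$ is a vertex set that only shrinks over time. It is *$\alpha$-accurate* if at all times

$$B(S,r/\alpha)\subseteq\tilde B(S,r)\subseteq B(S,r).$$

Give the vertices binary names, write $s_b$ for bit $b$ of $s$, and let $S[b,x]=\{s\in S:s_b=x\}$. Let $r$ range over the powers of $1+\zeta$ in $[1,2nW]$, and put $r^+=(1+\eta)r$. For every $S\in\mathcal S$ and every such $r$, we maintain $\tilde B(S,r)$ and all the balls $\tilde B(S[b,x],r^+)$. The vertex $v$ owns an edge of weight $r$ to $s\in S\setminus\{v\}$ exactly while

$$v\in\tilde B(S,r)\qquad\text{and}\qquad v\notin\tilde B(S[b,1-s_b],r^+)\ \text{ for every } b. \tag{2}$$

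These edges form $H$. Let $z=\tilde O(n^{1/q})$ be the number of pairs $(S,r)$.

**Lemma 8.** *Let $\bar r\le2nW$ and $1\le\alpha\le1+\eta$. Suppose that all maintained balls of radius at most $2\bar r$ are $\alpha$-accurate. Then the edges of weight at most $\bar r$ satisfy Lemma 6(a), and the following hold at all times.*

- *(E1) If $p\in A_i$, $0<d(v,p)\le\bar r/2$ and $B(v,2d(v,p))\cap A_{i+1}=\emptyset$, then $v$ owns an edge to $p$ of weight at most $(1+\zeta)\alpha\,d(v,p)$.*
- *(E2) If $A$ is a ground set and $0<d(v,A)\le\bar r/2$, then $v$ owns an edge into $A$ of weight at most $(1+\delta)d(v,A)$.*

*Proof.* Suppose that (2) holds. Then $S\cap B(v,r)$ is nonempty. Any $s'$ in this set is within distance $r^+/\alpha$ of $v$, so $v\in\tilde B(S[b,s'_b],r^+)$ for every $b$. This forces $s'=s$. Hence $S\cap B(v,r)=\{s\}$, and the name of $s$ can be read from the balls that contain $v$.

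Since $B(v,r)$ only shrinks, the triple $(v,S,r)$ never produces an edge to another vertex later. The first condition in (2) can only become false, and the second can only become true. So the edge is present during one interval. This proves (a).

Put $\mu=(1+\eta)^3$. We claim that if $S\cap B(v,\mu a)=\{s\}$, $0<d(v,s)\le a$ and $\mu a\le\bar r$, then $v$ owns an edge to $s$ of weight at most $(1+\zeta)\alpha a$. Let $r$ be the least power of $1+\zeta$ with $r\ge\alpha a$. Then $v\in\tilde B(S,r)$ by accuracy. Also $r^+\le\mu a$, so the second condition in (2) holds. This proves the claim.

For (E1), Lemma 7(1) gives $|A_i\cap B(v,2d(v,p))|\le N$. Apply Lemma 7(2) with $Y=\{p\}$, and then the claim with $a=d(v,p)$, using $\mu\le2$.

For (E2), let $a_j=\mu^jd(v,A)$ for $0\le j\le q$. The numbers $|A\cap B(v,a_j)|$ lie between $1$ and $n\le N^q$. So for some $j<q$, the number grows by a factor of at most $N$ from $a_j$ to $a_{j+1}$. Apply Lemma 7(2) with $Y=A\cap B(v,a_j)$, and then the claim. The edge has weight at most $\mu^qd(v,A)\le(1+\delta)d(v,A)$. ∎

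### 3.2 Maintaining the balls scale by scale

Consider one of the balls $\tilde B(S,r)$. We maintain it on the graph consisting of $G$ and the edges of $H$ of weight at most $r/4$. Those edges depend only on balls of radius at most $r/2$. After a deletion we can therefore process the balls in increasing order of radius.

**Scaling and monotone trees.** Let $\sigma=\frac r{100}(\zeta/40)^q$, and let $\hat w$ denote weights rounded up to multiples of $\sigma$. Each vertex has a level $\mathrm{lev}(v)$, initially $0$. An edge $vu$ *supports* $v$ if $\mathrm{lev}(u)+\hat w(vu)\le\mathrm{lev}(v)$.

At the start, and after each update of the edge set, we repeat the following step while possible: if $v\notin S$ has $\mathrm{lev}(v)\le r$ and no supporting edge, raise $\mathrm{lev}(v)$ by $\sigma$. Levels are never lowered, even after insertions. We set $\tilde B(S,r)=\{v:\mathrm{lev}(v)\le r\}$.

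**Lemma 9.** *Every maintained ball $\tilde B(S,r)$ is $\alpha(r)$-accurate.*

*Proof.* We use induction on $\lceil\log_2r\rceil$. By induction, Lemma 8 applies with $\bar r=r/4$ and $\alpha=\alpha(r/2)$. For $r<2$ its hypothesis is vacuous.

If $\mathrm{lev}(v)\le r$, following supporting edges leads to $S$ along a walk of weight at most $r$. Edge weights never underestimate distances, so $\tilde B(S,r)\subseteq B(S,r)$.

For the other inclusion, put $\alpha'=(1+\zeta)\alpha(r/2)$ and $\lambda=(1+\zeta)\alpha'\le2$. For $0\le i<q$ define

$$a_i=\sigma(40/\zeta)^{i+1},\qquad\chi_i=19\sum_{j<i}a_j,\qquad\chi=\zeta r/100.$$

Then $a_{q-1}=r/100$ and $\chi_i+2\sigma\le\zeta a_i\le\chi$. Let $f(v)=0$ for $v\in S$. For $v\notin S$ with $v\in A_i\setminus A_{i+1}$, let $f(v)=\min\{f_1(v),f_2(v)\}$, where

$$f_1(v)=\lambda d(v,S)+\chi-\chi_i,\qquad f_2(v)=\min_{vu\in E}\big(w(vu)+\sigma+\lambda d(u,S)+\chi\big).$$

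The function $f$ never decreases over time, and $0\le f(v)\le\lambda d(v,S)+\chi$.

We claim that every $v\notin S$ with $f(v)<\infty$ has an edge $vu$ with $f(u)+\hat w(vu)\le f(v)$. If $f(v)=f_2(v)$, take the edge that attains the minimum. So assume that $f(v)=f_1(v)<f_2(v)$.

*Case 1: $d(v,A_{i+1})\le3a_i$.* By (E2), $v$ has an edge of weight at most $6a_i$ to some $p\in A_{i+1}$. Then

$$f(p)+\hat w(vp)\le\lambda\big(d(v,S)+6a_i\big)+\chi-\chi_{i+1}+6a_i+\sigma\le f_1(v),$$

because $\chi_{i+1}-\chi_i=19a_i$.

*Case 2: $d(v,A_{i+1})>3a_i$.* On a shortest path from $v$ to $S$, let $u$ be the last vertex within distance $a_i$ of $v$. The ball $B(u,2a_i)$ misses $A_{i+1}$. So if $u\ne v$, then by (E1) the vertex $u$ owns an edge to $v$ of weight at most $\alpha'd(v,u)$.

If $u\in S$, this edge has rounded weight at most $\alpha'd(v,S)+\sigma\le f_1(v)$, and we are done. Otherwise let $u'$ be the next vertex on the path. Since $d(v,u')>a_i$ and $\lambda-\alpha'\ge\zeta$,

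$$\begin{aligned}\alpha'd(v,u)+\sigma+f_2(u)&\le\alpha'd(v,u')+\lambda d(u',S)+\chi+2\sigma\\&\le\lambda d(v,S)-\zeta a_i+\chi+2\sigma\le f_1(v).\end{aligned}$$

This excludes $u=v$, since $f_1(v)<f_2(v)$. It also shows that the edge $vu$ has the required property, which proves the claim.

Now $\mathrm{lev}\le f$ holds throughout. It holds initially, and $f$ never decreases. Suppose we raise a vertex $v$ with $f(v)<\infty$. The edge $vu$ from the claim does not support $v$, and levels and rounded weights are multiples of $\sigma$. Hence

$$\mathrm{lev}(v)+\sigma\le\mathrm{lev}(u)+\hat w(vu)\le f(u)+\hat w(vu)\le f(v).$$

Finally, if $d(v,S)\le r/\alpha(r)$, then $f(v)\le r/(1+\zeta)+\zeta r/100\le r$. ∎

**Running time.** Each vertex keeps a list of its supporting edges. In one ball it is raised at most $r/\sigma+1=\tilde O(1)$ times, and each raise scans its incident edges. At most $m+nz$ edges ever exist, and there are $\tilde O(n^{1/q})$ balls. Whenever $v$ leaves a ball, we reevaluate (2) in $O(\log n)$ time. This gives the time bound of Lemma 6.

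### 3.3 Hopset stretch and persistence

*Proof of Lemma 6.* By Lemma 9, we may apply Lemma 8 with $\bar r=2nW$ and $\alpha=1+\eta$. This gives (a) and (b). The stretch in (E1) is at most $(1+\eta)^2\le1+\delta/2$.

For (c), let $P$ run from $x$ to $y$. The *position* of a vertex of $P$ is the weight of the subpath from $x$ to it. Put $b_i=w(P)(\delta/100)^{q-1-i}$ for $0\le i<q$, and $\beta=3\lceil(100/\delta)^{q-1}\rceil+3$.

For each $j\ge1$ with $jb_0<w(P)$, let $v_j$ be the last vertex with position at most $jb_0$, and let $v_jv_j'$ be the next edge of $P$. Let $Z(P)$ consist of these edges and of all hopset edges ever owned by $x$, $y$, or some $v_j$ or $v_j'$. Then $|Z(P)|\le2\beta z$.

Fix a time at which $P$ is present. We build the walk in steps, starting from $x$. Suppose we are at a vertex $u\neq y$ with position $s$, where $u$ is $x$ or some $v_j'$. Let $i$ be the least index with $d(u,A_{i+1})>4b_i$.

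If $u\in A_i$, put $p=u$. Otherwise $i\ge1$ and $d(u,A_i)\le4b_{i-1}$, so by (E2) the vertex $u$ owns an edge of weight at most $8b_{i-1}$ to some $p\in A_i$.

Let $j=\lfloor(s+b_i)/b_0\rfloor$, so that $s<jb_0\le s+b_i$. Let $v=y$ if $jb_0\ge w(P)$, and $v=v_j$ otherwise. The position of $v$ is $s+\Delta$ with $0\le\Delta\le b_i$. Hence $d(v,p)\le1.5b_i$, and $B(v,3b_i)\subseteq B(u,4b_i)$ misses $A_{i+1}$. By (E1), either $v=p$ or $v$ owns an edge to $p$. The step goes from $u$ through $p$ to $v$. It then continues to $v_j'$, unless $v=y$.

Each step uses at most three edges, all in $Z(P)$. The index $j$ strictly increases from step to step, so the walk has at most $\beta$ edges.

The part from $u$ to $v$ weighs at most $(1+\delta/2)\Delta$ if $i=0$. If $i\ge1$, it weighs at most

$$8b_{i-1}+(1+\delta/2)(\Delta+8b_{i-1})\le(1+\delta/2)\Delta+0.17\,\delta b_i.$$

A step with $i\ge1$, other than the last step, advances by more than $b_i-b_0\ge0.99b_i$. For the last step, $b_i\le w(P)$. So the additive terms sum to at most $0.35\,\delta w(P)$, and the walk weighs at most $(1+\delta)w(P)$. ∎

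## 4 Decremental Steiner Tree

We run the algorithm of Lemma 6 and condition on its success. Let $\Gamma=G\cup H$. At most $m'=m+nz$ edges ever belong to $\Gamma$. The sequence $\Gamma_0,\Gamma_1,\dots$ does not depend on the random choices made in this section. We use the constants

$$\gamma=\frac{\delta^2}{2k^2},\qquad J=1+\lceil\log_{1+\delta}(4/\delta)\rceil,\qquad p=\frac\delta{8kJ},\qquad\xi=\frac{\delta p\gamma}4,\qquad L=\lceil1/\xi\rceil,$$

none of which depends on $q$. We also put $h=2k\beta$.

### 4.1 Maintaining a base tree

For $v\notin R$, consider the lightest edge into $R$ that $v$ currently owns. Let $\pi(v)$ be its other endpoint and $\hat d(v)$ its weight. For $v\in R$, let $\pi(v)=v$ and $\hat d(v)=0$.

Following Mehlhorn [Meh88], define a multigraph $M$ on $R$. Each $uv\in E$ for which $\pi(u)$ and $\pi(v)$ are defined and distinct gives an edge $\pi(u)\pi(v)$ of weight $\hat d(u)+w(uv)+\hat d(v)$. By Lemma 6(a), $M$ changes $O(mz)$ times, so we can maintain its MST in $\tilde O(mz)$ total time.

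**Lemma 10.** *For every family $\mathcal F$ of subsets of $R$ and all times $t_0\le t$,*

1. $\mathrm{mst}(d_t/\mathcal F)\le\mathrm{mst}(M_t/\mathcal F)\le(1+\delta)\,\mathrm{mst}(d_t/\mathcal F)$;
2. $\mathrm{mst}(d_t/\mathcal F)-\mathrm{mst}(d_{t_0}/\mathcal F)\le\mathrm{mst}(d_t)-\mathrm{mst}(d_{t_0})$.

*Proof.* Edges of $M$ do not underestimate distances. Let $s,s'$ be terminals. By Lemma 6(b), each edge $uv$ on a shortest path between them satisfies $\hat d(u)+w(uv)+\hat d(v)\le(1+\delta)d(s,s')$. So $s$ and $s'$ are connected in $M$ by edges of at most this weight. The first claim follows from (1).

The partition $\mathcal P_{d_{t_0}}(\theta)$ arises from $\mathcal P_{d_t}(\theta)$ by $|\mathcal P_{d_t}(\theta)|-|\mathcal P_{d_{t_0}}(\theta)|$ merges of two classes. Each merge lowers the number of classes after contracting $\mathcal F$ by at most one. Integrating over $\theta$ gives the second claim. ∎

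We divide time into *epochs*. An epoch that starts at time $t_0$ sets $U=\mathrm{mst}(M_{t_0})$ and lasts while $\mathrm{mst}(M_t)\le(1+\delta)U$. There are $\tilde O(1)$ epochs, and we stop if $M$ becomes disconnected. By Lemma 10, throughout an epoch

$$U\le3\,\mathrm{OPT}_t\qquad\text{and}\qquad\mathrm{mst}(d_t)-\mathrm{mst}(d_{t_0})\le2\delta U. \tag{3}$$

The initial state $\Sigma_0$ of the epoch is an MST of $M_{t_0}$. Each of its links, called a *base link*, has a private piece of the same weight. Thus $\Phi(\Sigma_0)=U$. All later states have smaller potential, so all link weights $\bar w$ lie in $[1/k,U]$.

### 4.2 Moves and packings

Fix a state $\Sigma$ with tree $T$ and $\Phi(\Sigma)\le U$, and write $\mathcal P(\theta)=\mathcal P_T(\theta)$. A *height* is a power of $1+\delta$ in $[\frac1{2k},U]$. A *token* is a pair $(\tau,K)$, where $\tau$ is a height and $K\in\mathcal P(\tau)$. Its *price* is $\tau$.

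**Definition 2 (Moves).** A *move* $C$ consists of a tree with at most $h$ edges, a homomorphism of this tree into $\Gamma$, and heights $\tau_1,\dots,\tau_\ell$, where $1\le\ell<k$. The tree has $\ell+1$ leaves, mapped to terminals $s_0,\dots,s_\ell$. Its edges inherit their weights from $\Gamma$, and their total weight is $w(C)$. The *gain* of the move is $g(C)=\sum_a\tau_a$. We require:

- (M1) For $0\le b<a\le\ell$, the terminals $s_a$ and $s_b$ lie in different classes of $\mathcal P(\tau_a)$.
- (M2) Each $\tau_a$ is at least $\frac\delta k\max_b\tau_b$.
- (M3) If the edge weights are rounded up to multiples of $\delta g(C)/h$, their sum is at most $(1-\delta)g(C)/\ln4$.

For each $a\ge1$, the move *uses* the token of height $\tau_a$ whose class contains $s_a$. These tokens are distinct by (M1), and their prices sum to $g(C)$. By (M2), each has price at least $\delta g(C)/k^2$.

Suppose that each edge has a capacity $\kappa(e)>0$, and that we assign values $x_C\in[0,1]$ to moves. The *load* of a token is the sum of $x_C$ over the moves that use it. The load of an edge $e$ is the sum of $x_Cg(C)$ over the moves whose image contains $e$.

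We call $x$ a *packing* if every token has load at most $2$ and every edge $e$ has load at most $2\kappa(e)$. A token is *full* if its load is at least $1$, and an edge is full if its load is at least $\kappa(e)$. We write $g(x)=\sum_Cx_Cg(C)$.

**Lemma 11.** *In $\tilde O(m')$ time we can compute a packing in which every move of the current graph $\Gamma$ has a full token or a full edge. We call such a packing maximal.*

*Proof.* While some move $C$ has no full token or edge, set $x_C=\min\{1,\min_{e\in C}\kappa(e)/g(C)\}$. This makes a new token or edge full and keeps $x$ a packing. So there are $\tilde O(m')$ iterations. It remains to find the moves.

Give the classes of each $\mathcal P(\tau)$ binary names. A *template* specifies:

- a tree with ordered leaves, and heights satisfying (M2);
- an upper bound on the weight of each tree edge, where the bounds are multiples of $\delta g(C)/h$ and their sum satisfies (M3);
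- for each $b<a$, a bit position and a value. The class of $s_a$ in $\mathcal P(\tau_a)$ must have this value at this position, and the class of $s_b$ must have the opposite value.

There are $\tilde O(1)$ templates. Every move fits some template, and every homomorphism that fits a template is a move. Within a template, each constraint involves a single leaf or a single edge.

We process the templates one at a time, rooting the tree at the leaf for $s_0$. For a tree node $y$ and a vertex $v$, call $(y,v)$ *alive* if the following hold.

- If $y$ is a leaf, then $v$ is a terminal that passes the bit tests of $y$, and the token it would use, if any, is not full.
- For every child $y'$ of $y$, some edge $vu$ is not full, respects the weight bound of $yy'$, and has $(y',u)$ alive.

We store the lists of these edges. Tokens and edges only become full, so each pair dies at most once, and the lists can be maintained in $O(hm')$ time per template. An alive pair at the root yields a move in $O(h)$ time. When no such pair remains, every move of this template has a full token or edge. ∎

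A *batch drawn from $x$* contains each move $C$ independently with probability $px_C$.

**Lemma 12.** *If $x$ is a packing with $g(x)\ge\gamma U$, then with probability at least $\xi$, adding a batch $\mathcal B$ drawn from $x$ lowers $\Phi$ by at least $\xi U$.*

*Proof.* Fix $\theta>0$. Call a terminal $s_a$ of a move *active* if $a\ge1$ and $\theta\le\tau_a<4\theta/\delta$. Call $C\in\mathcal B$ *clean* if none of its terminals shares a class of $\mathcal P(\theta)$ with an active terminal of another move in $\mathcal B$.

Since $\mathcal P(\theta)$ refines $\mathcal P(\tau_a)$ for active $s_a$, (M1) shows that the active terminals of one move lie in different classes, none containing its $s_0$. So the classes of the active terminals of all clean moves are distinct, and none contains the terminal $s_0$ of a clean move. Contracting $\mathcal B$ merges each of them with the class of the corresponding $s_0$. Hence $|\mathcal P(\theta)|-|\mathcal P(\theta)/\mathcal B|$ is at least the number of active terminals of clean moves.

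A move with an active terminal in a given class $K\in\mathcal P(\theta)$ uses a token $(\tau,K')$ with $K'\supseteq K$ and $\theta\le\tau<4\theta/\delta$. There are at most $J$ such tokens, each with load at most $2$. So, conditioned on $C\in\mathcal B$, the move $C$ fails to be clean with probability at most $2kJp=\delta/4$.

The terminal $s_a$ is active for an interval of values $\theta$ of length $(1-\delta/4)\tau_a$. By (1),

$$\mathbb E\big[\bar w(T)-\mathrm{mst}(T/\mathcal B)\big]\ge(1-\delta/4)^2p\,g(x)\ge(1-\delta/2)\,p\,g(x).$$

By (M3), $\mathbb E\big[\ln4\sum_{C\in\mathcal B}w(C)\big]\le(1-\delta)p\,g(x)$. Lemma 5 now shows that the expected decrease of $\Phi$ is at least $\delta p\gamma U/2=2\xi U$. The decrease never exceeds $U$, so it is at least $\xi U$ with probability at least $\xi$. ∎

The next lemma is where persistence is used.

**Lemma 13.** *Suppose that $\mathrm{cost}(\Sigma)>(\ln4+14\delta)\mathrm{OPT}_t$ at a time $t$ of the epoch. Then there is a collection of plans, where plan $j$ consists of a set of tokens of total price $g_j$ and a set $Z_j$ of at most $2hz$ edges, such that:*

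1. *the token sets are pairwise disjoint, and $\sum_jg_j\ge\delta U$;*
2. *at every time $t'\le t$, each plan $j$ is realized by a move in $\Gamma_{t'}$ that uses exactly its tokens and only edges of $Z_j$.*

*Proof.* Apply Theorem 4 to $G_t$, and let $w_j$ be the weight of component $j$. Fix a terminal $s^*$. Order the components so that each has a leaf, called its *anchor*, that is $s^*$ or belongs to an earlier component. Order the terminals by first appearance, starting with $s^*$. A terminal $s\ne s^*$ is *new* in the first component that contains it.

For $s\ne s^*$, let $y(s)$ be the largest $\theta$ such that $s$ is the first terminal of its class in $\mathcal P(\theta)$. This value is the weight of a link. At each $\theta$, exactly $|\mathcal P(\theta)|-1$ terminals have $y(s)\ge\theta$. Hence (1) gives $\sum_sy(s)=\mathrm{cost}(\Sigma)$.

Round $y(s)$ down to a height $\tau(s)$, and assign to $s$ the token of this height whose class contains $s$. Since $s$ is first in that class, different terminals receive different tokens.

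Ignore components with no new terminal. In each remaining component $j$, retain the new terminals whose height is at least $\delta/k$ times the largest height of a new terminal there. Let $g_j$ be the sum of the retained heights. Rounding and discarding each lose at most a $\delta$ fraction, so

$$\sum_jg_j\ge(1-2\delta)\,\mathrm{cost}(\Sigma).$$

Make component $j$ a plan if $(1+\delta)\ln4\cdot w_j\le(1-3\delta)g_j$. Its tokens are those of its retained terminals. If the plans had total price less than $\delta U$, then Theorem 4 and (3) would give

$$(1-2\delta)\,\mathrm{cost}(\Sigma)\le\Big(\frac{(1+\delta)^2}{1-3\delta}\ln4+3\delta\Big)\mathrm{OPT}_t.$$

For $\delta\le1/100$ this contradicts the hypothesis, which proves the first claim.

Each of the at most $2k$ edges of a plan's component corresponds to a shortest path $P$ of $G_t$. Let $Z_j$ be the union of their sets $Z(P)$. At a time $t'\le t$, all these paths are present. Replace each edge by its walk from Lemma 6(c), and keep the subtree spanning the anchor and the retained terminals.

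This tree has at most $h$ edges and weight at most $(1+\delta)w_j$. Let $s_0$ be the anchor, and list the retained terminals in order. Then (M1) holds because each $s_a$ is first in its class, and (M2) holds by construction. Rounding adds at most $\delta g_j$ to the weight, and

$$\ln4\cdot\big((1+\delta)w_j+\delta g_j\big)\le(1-\delta)g_j.$$

So (M3) holds as well. ∎

### 4.3 Maintaining the batches

A move is *broken* once one of its edges has left $\Gamma$. The *damage* of a packing $x$ is $\sum x_Cg(C)$ over its broken moves. The damage of a batch is $\sum g(C)$ over its broken moves. Put

$$\xi'=\frac{\xi\delta}{2kL},\qquad D=4hz\lceil\log_2m'\rceil+1.$$

We tolerate damage up to $\xi'U$ in a packing and up to $\delta U/(kL)$ in a batch.

The algorithm keeps a stack of *layers*. Layer $i$ holds a state $\Sigma_i$ that is fixed for its lifetime, its own capacities, and a counter of failures. Each edge starts with capacity $U/m'$ in each layer, including edges inserted later. The top layer is *closed*. Every other layer also holds a packing $x_i$ and a batch $\mathcal B_i$, and $\Sigma_{i+1}$ is the result of adding $\mathcal B_i$ to $\Sigma_i$.

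**Algorithm 1:** Repair$(i)$

1. Discard all layers above $i$.
2. While layer $i$ has no packing with tolerable damage:
   - Compute a maximal packing $x_i$ for $\Sigma_i$ in the current graph $\Gamma$.
   - If $g(x_i)<\gamma U$, record a *failure*, double the capacity of every full edge, and discard $x_i$.
   - If the layer has had $D$ failures, close it and return.
3. Draw batches $\mathcal B_i$ from $x_i$, including its broken moves, until one lowers $\Phi(\Sigma_i)$ by at least $\xi U$ and has tolerable damage.
4. Create layer $i+1$ with the resulting state, and call Repair$(i+1)$.

An epoch starts by creating layer $0$ and calling Repair$(0)$. After each deletion we update $\Gamma$ and $M$. If the epoch continues, we call Repair on the lowest layer whose packing or batch has too much damage, if there is one. Since $0<\Phi(\Sigma_i)\le(1-i\xi)U$, the stack has at most $L$ layers.

**Lemma 14.** *If a layer with state $\Sigma$ is closed at time $t$, then $\mathrm{cost}(\Sigma)\le(\ln4+14\delta)\mathrm{OPT}_t$.*

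*Proof.* Suppose not, and take the plans of Lemma 13. Consider any failure of this layer, with packing $x$. The sum over tokens of price times load equals $g(x)<\gamma U$, so the full tokens have total price less than $\gamma U$.

Each token of plan $j$ has price at least $\delta g_j/k^2$, and plans share no tokens. Hence the plans with a full token have total price at most $(k^2/\delta)\gamma U=\delta U/2$. The other plans carry at least half of $\sum_jg_j$. Each of them is realized by a move at the time of the failure. By maximality this move has a full edge, so some capacity in $Z_j$ is doubled.

An edge is doubled only when $\kappa(e)\le g(x)<U$, so it is doubled at most $\lceil\log_2m'\rceil$ times. Summing over the $D$ failures gives

$$\frac D2\sum_jg_j\le2hz\lceil\log_2m'\rceil\sum_jg_j,$$

which contradicts the choice of $D$. ∎

**Lemma 15.** *During its lifetime, a layer computes $\tilde O(n^{1/q})$ packings. With high probability it draws $O(\log n/\xi)$ batches from each.*

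*Proof.* There are at most $D$ failures. Each increases the total capacity by at most the total edge load, which is at most $h\,g(x)<hU$. So the final capacities of all edges, including deleted ones, sum to at most $(1+hD)U$.

If a packing is replaced because of damage, the edges that left $\Gamma$ while it was in use have total load more than $\xi'U$. Their total capacity is therefore more than $\xi'U/2$. An edge leaves $\Gamma$ only once, so this happens at most $2(1+hD)/\xi'$ times. This proves the first claim.

Now condition on the sequence $\Gamma_0,\Gamma_1,\dots$ and on the execution up to the computation of a packing $x$ with $g(x)\ge\gamma U$. This determines the last time $t^*$ at which $x$ has tolerable damage. Call a batch *good* if it lowers $\Phi$ by at least $\xi U$ and has tolerable damage at time $t^*$.

The expected damage of a batch at time $t^*$ is at most $\xi'U$. By Markov's inequality it exceeds $\delta U/(kL)$ with probability at most $\xi/2$. With Lemma 12, each draw is good with probability at least $\xi/2$, independently of the other draws. A good batch is accepted and is kept for as long as $x$ is in use. The second claim follows. ∎

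### 4.4 Approximation ratio and running time

Let $\Sigma$ be the state of the top layer. The *output graph* $O$ consists of $M$ together with those pieces of $\Sigma$ that come from unbroken moves, regarded as edges of $\Gamma$. Each such piece lies on the path of a surviving link, and all pieces on that path are in $O$. So $O$ is connected. We maintain its MST $\mathcal T$ using [HLT01]. No edge of $\mathcal T$ underestimates a distance.

**Lemma 16.** *At all times, $w(\mathcal T)\le(\ln4+25\delta)\mathrm{OPT}_t$.*

*Proof.* Split the links of $\Sigma$ into the base links $T_0$, the links $T_1$ from unbroken moves, and the links $T_2$ from broken moves. Let $w_0$ be the weight of the pieces of base links, and $w_1$ the weight of the pieces from unbroken moves. Then $w_0+w_1\le\mathrm{cost}(\Sigma)$.

Let $t_0$ be the start of the epoch. A move $C$ was found in $\Gamma$ at some time at or after $t_0$, so its terminals had pairwise distances at most $w(C)\le g(C)$ at time $t_0$. It contributes fewer than $k$ links. The batches have total damage at most $\delta U/k$. Hence the links of $T_2$ have total length at most $\delta U$ under $d_{t_0}$. Since $T_0\cup T_1\cup T_2$ spans $R$,

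$$\mathrm{mst}(d_{t_0}/T_1)\le w_0+\delta U.$$

The pieces in $O$ connect the endpoints of every link in $T_1$. By Lemma 10 and (3),

$$\begin{aligned}w(\mathcal T)&\le w_1+\mathrm{mst}(M_t/T_1)\\&\le w_1+(1+\delta)\big(\mathrm{mst}(d_{t_0}/T_1)+2\delta U\big)\\&\le(1+\delta)\big(\mathrm{cost}(\Sigma)+3\delta U\big).\end{aligned}$$

The top layer is closed and $\mathrm{OPT}$ never decreases, so Lemma 14 bounds $\mathrm{cost}(\Sigma)$. Using $U\le3\,\mathrm{OPT}_t$, we get $w(\mathcal T)\le(1+\delta)(\ln4+23\delta)\mathrm{OPT}_t\le(\ln4+25\delta)\mathrm{OPT}_t$. ∎

**Putting it together (proof of Theorem 1).** Lemma 16 gives the approximation ratio, so it remains to bound the time.

Computing a packing takes $\tilde O(m')$ time, and so does drawing and adding a batch. Each edge stores the moves of the current packings that contain it. Tracking damage then costs $O(L)$ per change to $\Gamma$, plus time proportional to the sizes of the packings. Each new top state causes $\tilde O(m')$ changes to the output graph.

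By Lemma 15, one layer therefore costs $\tilde O(m'n^{1/q})$ time and creates $\tilde O(n^{1/q})$ layers directly above itself. The stack has at most $L$ layers, so an epoch creates $\tilde O(n^{L/q})$ layers in all. This is polynomially many, so a union bound covers all uses of Lemma 15. There are $\tilde O(1)$ epochs, and $m'=\tilde O(mn^{1/q})$. Including the hopset and the base tree, the total time is

$$\tilde O\big(mn^{(L+2)/q}\big).$$

Since $L$ depends only on $\epsilon$, choosing $q>(L+2)/\rho$ gives $O(mn^\rho)$. The hidden factor is at most $(\log n)^{c(\epsilon,q)}$ for a computable function $c$. Letting $q$ grow slowly enough with $n$ gives $m^{1+o(1)}$. ∎

## 5 Applications

### 5.1 Reporting a subgraph

*Proof of Corollary 2.* Mehlhorn's algorithm with terminal set $V(\mathcal T)$ returns a tree of $G$ no heavier than an MST of this set in the shortest-path metric. Its weight is thus at most $w(\mathcal T)$, and the time is $O(m+n\log n)$.

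Alternatively, we can expand $\mathcal T$. An edge of $M$ expands into at most three edges of $\Gamma$. For a hopset edge $vs$ created by the pair $(S,r)$, follow supporting edges from $v$ in the structure for $\tilde B(S,r)$. This walk has weight at most $r$. It ends at $s$, because $S\cap B(v,r)=\{s\}$. Its hopset edges have weight at most $r/4$, and we expand them recursively.

The recursion has depth $O(\log n)$, the total weight never increases, and every edge weighs at least $1$. So the expansion takes $\tilde O(\mathrm{OPT})$ time. We return a spanning tree of the resulting subgraph. We use whichever method has the smaller bound. ∎

### 5.2 Other updates and bandwidth constraints

*Proof of Corollary 3.* To delete a vertex, delete its edges. To support weight increases, replace each edge by $O(\log n/\delta)$ parallel copies with weights $\lfloor(1+\delta)^j\rfloor$ covering the allowed range. Delete a copy once it is lighter than the true weight. The lightest remaining copy is within a factor $1+\delta$ of the true weight, and $(1+\delta)(\ln4+25\delta)\le\ln4+\epsilon$.

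For the last claim, delete the edges in increasing order of bandwidth and record $w(\mathcal T)$ after each deletion. This order is fixed in advance, so Theorem 1 applies. ∎

## A Static Local Search Properties

*Proof of Lemma 5.* We first show that the pieces of a tree $F$ add at most $\ln4\cdot w(F)$ to $\Phi$. Turn $F$ into a rooted binary tree with the same leaves, by suppressing nodes of degree two, splitting nodes of high degree with edges of weight zero, and subdividing one edge to create a root.

Each inner node marks one of its two child edges uniformly and independently. Following marked edges downwards takes each node to a leaf. For each inner node, create a link between the leaves reached from its two children. By induction these links form a spanning tree on the leaves.

Let $f$ be the edge above a node $x$. It lies on the path of the link created at the $j$-th ancestor of $x$ only if the first $j-1$ edges above $x$ are marked. Hence $\Pr[|\mathrm{wit}(f)|\ge j]\le2^{1-j}$, and

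$$\mathbb E\big[\mathcal H(|\mathrm{wit}(f)|)\big]\le\sum_{j\ge1}\frac{2^{1-j}}j=\ln4.$$

The best spanning tree is at least as good as this random one. It can be found by enumeration, since $k$ is constant.

The deleted old links have total weight $\bar w(T)-\mathrm{mst}(T/\mathcal B)$. Removing $b$ of the $a$ links in $\mathrm{wit}(f)$ lowers $\Phi$ by $(\mathcal H(a)-\mathcal H(a-b))\,w(f)\ge\frac ba\,w(f)$. Summing over the old pieces shows that $\Phi$ falls by at least the weight of the deleted old links. Deleting new links can only lower $\Phi$ further. ∎
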